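\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\Root}{\varnothing}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\PLS}{\mathsf{PLS}}
\newcommand{\CLS}{\mathsf{CLS}}
\newcommand{\FIXPa}{\mathsf{FIXP}_a}

\title{The Complexity of Proper Equilibrium in Extensive-Form Games:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Anagnostides, Fragkia, Balcan, and Sandholm (2026) proved that finding a normal-form proper equilibrium of an extensive-form game is in $\FIXPa$ in general, in $\PPAD$ for polymatrix games, in $\PLS$ for potential games, and in $\CLS$ for polymatrix potential games. We give a short, self-contained proof of all four statements.

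The idea is to apply the Kohlberg--Mertens perturbation to a short list, containing one conditional best response for each sequence. A single linear identity shows that the resulting mixture is a proper best response. Equilibria in such mixtures come from an explicit max--min map or, in potential games, from sorting and local search. The proof needs no optimization gates, no complementarity problems, and no sequence-form characterization of properness.
\end{abstract}

\section{Introduction}

A Nash equilibrium~\cite{Nash} says little about how to play after somebody has made a mistake. Selten~\cite{Selten} addressed this by requiring robustness to small trembles, and Myerson~\cite{Myerson} further required that a worse strategy be trembled into far less often than a better one. His \emph{proper equilibrium} always exists. Applied to the normal form of a game tree, it also enforces sequential rationality in the tree~\cite{vanDamme}.

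The definition compares all pairs of pure strategies, and a game tree can have exponentially many of them. The standard construction, due to Kohlberg and Mertens~\cite{KM}, sorts the pure strategies by utility and gives them weights proportional to $1,\eps,\eps^2,\dots$. Zhang, Anagnostides, Fragkia, Balcan, and Sandholm~\cite{Zhang} showed that carrying this out in a tree is $\#\mathsf{P}$-hard. They also showed, answering a question of Miltersen and S{\o}rensen~\cite{MS08}, that a proper equilibrium is nevertheless no harder to find than a Nash equilibrium.

Their proof first establishes that properness is equivalent to a system of conditional inequalities on sequence-form strategies. It then solves that system with the optimization gates of Filos-Ratsikas et al.~\cite{FHHH21,FHHH24}, and draws on separate frameworks for complementarity problems~\cite{FG} and potential games~\cite{Anag}.

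\subsection{Our results}

We give a direct proof of the main theorem of~\cite{Zhang}.

\begin{theorem}[Informal; formal version in Theorem~\ref{th:main}]
Finding a normal-form proper equilibrium of an extensive-form game is in $\FIXPa$. It is in $\PPAD$ for polymatrix games, in $\PLS$ for potential games, and in $\CLS$ for games that are both.
\end{theorem}

Proper equilibria are Nash equilibria, so the known hardness results for the latter~\cite{CDT,EY} make the problem $\PPAD$-complete for two players and $\FIXPa$-complete for three or more.

\paragraph{Ranked responses} For each sequence $\sigma$ of a player, consider the strategy that heads for $\sigma$ and plays optimally everywhere else. Mix these strategies, giving a worse one at most $\eps$ times the weight of a better one. We call the result an \emph{$\eps$-ranked response}. Every pure strategy is an explicit linear combination of members of this list that are at least as good as it (Lemma~\ref{lem:identity}). We can therefore give every pure strategy a small mass, in the right order, and charge that mass to the list. This shows that ranked responses are proper best responses (Theorem~\ref{th:lift}).

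\paragraph{Special case: the hypercube} Suppose that the pure strategies form $\{0,1\}^k$ and that every coordinate has negative utility. The list then consists of $0$ and the unit vectors $e_1,\dots,e_k$. To put mass $\mu$ on the indicator vector of a set $A$ without changing the mean, take $\mu$ from each $e_i$ with $i\in A$ and add $(|A|-1)\mu$ to the vertex $0$.

This exchange is the motivating example in~\cite{Zhang}. As explained there, the general proof cannot start from such a sparse mixture, because an optimization gate may return any feasible point. That proof starts from a product distribution instead, which it has to estimate, split into two classes of vertices, and repair. We construct a map whose fixed points are already mixtures of the short list. The easy argument then works in every tree.

\paragraph{Computing ranked equilibria} The map, given in \eqref{eq:F1}--\eqref{eq:F3}, counts how many sequences are better than each given one, turns the counts into weights, and routes the weights down the tree. It serves for both $\FIXPa$ and $\PPAD$. For $\PLS$, it is enough to note that sorting the list maximizes utility. What remains is to let $\eps\to0$. Those arguments are standard, and we include them in full. Beyond basic algorithms such as linear programming, the proof uses two outside results: a quantifier-elimination bound and the equality $\CLS=\PPAD\cap\PLS$.

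\subsection{Related work}

The closest work is~\cite{Zhang}. The theorem is theirs. So are the ideas of comparing sequences by their conditional optimal values and of moving probability along affine dependencies among conditional best responses. Equation~\eqref{eq:identity} is a closed form of their spanning lemma. Hou, Cao, and Dang~\cite{Hou} independently obtained the same sequence-form characterization of properness, also working with a basis of pure strategies indexed by sequences, and used it to design path-following methods. We neither use nor reprove that characterization. What we add is the restriction to ranked responses, the short lifting argument that it permits, and the explicit map.

For normal-form games, membership was proved by S{\o}rensen~\cite{Sorensen} and by Hansen and Lund~\cite{HL18}. Hansen and Lund~\cite{HL21} also treated the weaker quasi-proper equilibrium in trees, and Miltersen and S{\o}rensen~\cite{MS08} solved the zero-sum case.

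We borrow several standard devices. Lower bounds on sequence probabilities were used for quasi-perfect equilibria in~\cite{MS10}. Reading the sign of a number from a clipped fixed-point variable is the Heaviside gadget of~\cite{FHHH21}. For the passage to the limit, the quantifier-elimination argument follows Etessami et al.~\cite{EHMS}, and the stable-basis argument follows~\cite{MS10,FG}; see also Ganzfried~\cite{Ganzfried}, who applies it to agent-form properness. Local search in a perturbed potential game follows Anagnostides et al.~\cite{Anag}.

\section{Preliminaries}

We work in the model of~\cite{Zhang}.

\subsection{Extensive-form games and proper equilibria}

Each of $n$ players faces a rooted tree in which \emph{sequences} $\sigma\in\Sigma$ alternate with \emph{decision points} $j$. The root $\Root$ and the leaves are sequences. We write $C_\sigma$ for the set of children of $\sigma$, $p_j$ for the parent of $j$, and $ja$ for the child of $j$ reached by action $a$. We write $\tau\succeq\sigma$ if $\tau$ is $\sigma$ or a descendant of $\sigma$. The player's strategy set is the sequence-form polytope~\cite{vonStengel}
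\[
\cX=\Big\{x\in\R_{\ge0}^{\Sigma}\;:\;x[\Root]=1,\quad x[p_j]=\sum_a x[ja]\ \text{ for all } j\Big\}.
\]
Its vertices, which are its $0/1$ points, form the set $\cS$ of \emph{pure strategies}. Let $d=|\Sigma|$ and $N=|\cS|$. A subscript $i$ names the player when needed.

A \emph{behavioral strategy} $\beta$ has a distribution $\beta(\cdot|j)$ over the actions at each $j$. Sampling these independently induces a distribution on $\cS$. Its mean is the \emph{sequence form} of $\beta$, given by $x[\Root]=1$ and $x[ja]=\beta(a|j)\,x[p_j]$.

We assume that every decision point has exactly two actions, $0$ and $1$. To arrange this, contract decisions with one action and replace decisions with more than two by chains of binary ones. The normal form is unchanged, and every old coordinate of a strategy equals one of the new coordinates.

The utility $u_i(x)$ of a profile $x=(x_1,\dots,x_n)\in\prod_i\cX_i$ is affine in each player's strategy. Hence there is a \emph{utility vector} $U_i(x)\in\R^{\Sigma_i}$, depending only on the other players' strategies $x_{-i}$, with $u_i(y,x_{-i})=\ip{U_i(x),y}$ for all $y\in\cX_i$.

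\begin{definition}
A distribution $\lambda$ on $\cS$ is \emph{$\eta$-proper} for $u\in\R^\Sigma$ if it has full support and
\[
\ip{u,s}<\ip{u,s'}\quad\Longrightarrow\quad\lambda(s)\le\eta\,\lambda(s').
\]
A profile of distributions $(\lambda_i)$ with means $x=(x_i)$ is an \emph{$\eta$-proper equilibrium} if each $\lambda_i$ is $\eta$-proper for $U_i(x)$. A \emph{(normal-form) proper equilibrium} is a limit point of $\eta$-proper equilibria as $\eta\to0$. It is represented by its profile of means.
\end{definition}

\subsection{Representation and complexity classes}

Utilities are given by a game tree or, more generally, by multilinear arithmetic circuits~\cite{Anag,Zhang}. We use only the following properties of these representations.
\begin{itemize}
\item Utilities can be evaluated at rational profiles in polynomial time. After scaling by the product of all denominators in the input, the utilities of pure profiles are integers of polynomial bit length.
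\item A circuit with gates $+,-,\times$ and rational constants that computes $U_i$ can be built in polynomial time.\footnote{Given a circuit for $u_i$, fix any deterministic $\beta$ and take $U_i(x)[\sigma]=(1-|C_\sigma|)\,u_i(\beta^\sigma,x_{-i})$. This is valid by~\eqref{eq:identity}, whose coefficients sum to one, as the root coordinate shows. In a polymatrix game, applying the same formula to each opponent recovers $A_i$.}
\end{itemize}
The game is \emph{polymatrix} if $U_i(x)=A_ix_{-i}$ for rational matrices $A_i$. All two-player games are polymatrix. It is a \emph{potential game} if some function $\Phi$ satisfies $\Phi(y,x_{-i})-\Phi(x)=u_i(y,x_{-i})-u_i(x)$ for all $i,x,y$. Normalize $\Phi$ to vanish at a fixed pure profile. Changing one player at a time then writes $\Phi(x)$ as a signed sum of $2n$ utilities. So $\Phi$ is also affine in each player's strategy and has the first property above.

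A search problem belongs to one of the following classes if it reduces in polynomial time to the corresponding task~\cite{EY,JPY}.
\begin{itemize}
\item $\FIXPa$: given a rational $\delta>0$ and a circuit with gates $+,-,\times,\max,\min$ and rational constants that maps a unit cube to itself, find a point within $\delta$ of a fixed point.
\item $\PPAD$: given such a circuit in which every multiplication is by a rational constant, find an exact rational fixed point.
\item $\PLS$: given Boolean circuits that compute an integer objective and a successor for each state, find a state whose successor is no better.
\end{itemize}
As in~\cite{Zhang}, we do not require that solutions of the original problem be efficiently verifiable. Distances are in the maximum norm. Since $\delta$ is written in binary, the Euclidean norm would give the same problems.

\section{Ranked best responses for extensive-form games}\label{sec:br}

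Fix one player and a vector $u\in\R^\Sigma$. The \emph{value} of a sequence $\sigma$ is
\[
v(\sigma)=\max\{\ip{u,s}: s\in\cS,\ s[\sigma]=1\}.
\]
The root has the largest value. All values are computed by backward induction, using only sums, differences, and maxima:
\begin{equation}\label{eq:values}
\begin{gathered}
V(\sigma)=u[\sigma]+\sum_{j\in C_\sigma}\max\{V(j0),V(j1)\},\\
v(\Root)=V(\Root),\qquad v(ja)=v(p_j)+V(ja)-\max\{V(j0),V(j1)\}.
\end{gathered}
\end{equation}

For a behavioral strategy $\beta$, let $\beta^\sigma\in\cX$ be the sequence form of the strategy that takes the actions on the path to $\sigma$ and follows $\beta$ at all other decision points. Then $\ip{u,\beta^\sigma}\le v(\sigma)$. Call $\beta$ \emph{optimal} if equality holds for every $\sigma$. By backward induction, $\beta$ is optimal if at every $j$ it uses only actions that maximize $V(ja)$, or equivalently $v(ja)$.

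\begin{definition}
An \emph{$\eps$-ranked response} to $u$ is a point $x=\sum_\sigma w(\sigma)\beta^\sigma$, where $\beta$ is optimal and $w$ is a full-support distribution on $\Sigma$ such that
\begin{equation}\label{eq:ranked}
v(\sigma)<v(\tau)\quad\Longrightarrow\quad w(\sigma)\le\eps\, w(\tau).
\end{equation}
A profile $x$ is an \emph{$\eps$-ranked equilibrium} if each $x_i$ is an $\eps$-ranked response to $U_i(x)$.
\end{definition}

The next lemma is all that we need about trees. For $w\in\R^\Sigma$, let $W(\sigma)=\sum_{\tau\succeq\sigma}w(\tau)$ be the total weight of the subtree at $\sigma$.

\begin{lemma}\label{lem:identity}
For every behavioral strategy $\beta$ and every $w\in\R^\Sigma$, the vector $x=\sum_\sigma w(\sigma)\beta^\sigma$ is the unique solution of
\begin{equation}\label{eq:recursion}
x[\Root]=W(\Root),\qquad x[ja]=W(ja)+\beta(a|j)\big(x[p_j]-W(j0)-W(j1)\big).
\end{equation}
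In particular, every $s\in\cS$ satisfies
\begin{equation}\label{eq:identity}
s=\sum_\sigma(1-|C_\sigma|)\,s[\sigma]\,\beta^\sigma .
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta^\tau[\Root]=1$ for all $\tau$. If $\tau$ lies below $j$, then $\beta^\tau[p_j]=1$, and $\beta^\tau[ja]$ is $1$ if $\tau\succeq ja$ and $0$ otherwise. For every other $\tau$ we have $\beta^\tau[ja]=\beta(a|j)\beta^\tau[p_j]$. Multiplying by $w(\tau)$ and summing gives~\eqref{eq:recursion}, which determines $x$ from the root down.

Now take $w(\sigma)=(1-|C_\sigma|)s[\sigma]$. Since $s[j0]+s[j1]=s[\sigma]$ for each $j\in C_\sigma$, induction from the leaves gives $W=s$. Then $x=s$ solves~\eqref{eq:recursion}, because the bracket vanishes.
\end{proof}

\begin{theorem}\label{th:lift}
Let $0<\eta\le1/(dN)$ and $0<\eps\le\eta^{N+1}/(2d)$. Every $\eps$-ranked response to $u$ is the mean of a distribution that is $2\eta$-proper for $u$.
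\end{theorem}

\begin{proof}
Let $x=\sum_\sigma w(\sigma)\beta^\sigma$ be the response, and let $\nu^\sigma$ be the distribution on $\cS$ induced by the behavioral strategy defining $\beta^\sigma$. Every strategy in the support of $\nu^\sigma$ plays $\sigma$, and their average utility is $v(\sigma)$. Hence they all have utility exactly $v(\sigma)$.

For $s\in\cS$, let $k(s)\in\{1,\dots,N\}$ be the number of pure strategies with utility at least $\ip{u,s}$, and put
\[
m(s)=\min\{w(\tau):v(\tau)\ge\ip{u,s}\},\qquad \mu(s)=\eta^{k(s)}m(s)>0.
\]
The minimum is over a nonempty set, since $\tau=\Root$ qualifies. We give mass $\mu(s)$ to each $s$ and pay for it using~\eqref{eq:identity}:
\[
\lambda=\mu+\sum_\sigma w'(\sigma)\,\nu^\sigma,\qquad\text{where}\quad
w'(\sigma)=w(\sigma)-(1-|C_\sigma|)\sum_s\mu(s)\,s[\sigma].
\]
By~\eqref{eq:identity}, $\sum_s\lambda(s)\,s=x$. The root coordinate of this equation says that $\lambda$ has total mass one.

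If $s[\sigma]=1$, then $v(\sigma)\ge\ip{u,s}$, so $\mu(s)\le\eta\,w(\sigma)$. Therefore $|w'(\sigma)-w(\sigma)|\le dN\eta\,w(\sigma)\le w(\sigma)$, that is, $0\le w'\le2w$. In particular $\lambda\ge\mu$, so $\lambda$ is a full-support distribution with mean $x$.

Suppose that $\ip{u,s}<\ip{u,s'}$. Then $k(s)>k(s')$ and $m(s)\le m(s')$, so $\mu(s)\le\eta\,\mu(s')$. Moreover, if $\nu^\sigma(s)>0$, then $v(\sigma)=\ip{u,s}<\ip{u,s'}$, and~\eqref{eq:ranked} gives $w(\sigma)\le\eps\,m(s')\le\eps\,\eta^{-N}\mu(s')$. Summing over at most $d$ such sequences,
\[
\lambda(s)\le\big(\eta+2d\,\eps\,\eta^{-N}\big)\mu(s')\le2\eta\,\lambda(s').\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:limit}
Every limit point of $\eps$-ranked equilibria as $\eps\to0$ is a proper equilibrium.
\end{corollary}

\begin{proof}
The game is fixed, and utility vectors depend only on means. So Theorem~\ref{th:lift} lifts the $\eps$-ranked equilibria, for small $\eps$, to $2\eta$-proper equilibria with the same means and with $\eta\to0$. By compactness, a subsequence of the lifts converges.
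\end{proof}

The algorithms below use only this corollary. They never compute $\lambda$, and the dependence of $\eps$ on $N$ in Theorem~\ref{th:lift} plays no role in them.

\section{Computing proper equilibria from ranked responses}\label{sec:compute}

\subsection{An explicit fixed-point map}

Let $0<\eps\le\eps_0:=1/(2\max_id_i)$. The map has two ingredients. The first is $\clip(y;\ell,h)=\min\{h,\max\{\ell,y\}\}$, for $\ell\le h$. It detects signs:
\begin{equation}\label{eq:clip}
\text{if }y=\clip(y+g;\ell,h),\text{ then }g>0\text{ forces }y=h\text{, and }g<0\text{ forces }y=\ell.
\end{equation}
The second is a piecewise linear substitute for $r\mapsto\eps^{r+1}$, namely the decreasing function
\[
E(r)=\max_{1\le k\le d}\eps^k(k-r).
\]
For $0\le r\le d-1$ it satisfies
\begin{equation}\label{eq:E}
0<E(r)\le\eps\qquad\text{and}\qquad E(r+1)\le\eps\,E(r).
\end{equation}
Indeed, the term $k=d$ is positive, and $k\eps^k\le\eps$ because $\eps\le1/2$. Shifting the index gives $E(r+1)=\eps\max_{0\le k<d}\eps^k(k-r)$, in which the new term $k=0$ is at most $0$.

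The map $F_\eps$ acts on a unit cube. Each player has a coordinate $x[\sigma]$ for every sequence and a coordinate $t[\sigma,\tau]$ for every ordered pair of distinct sequences. For each player $i$, compute the values $v$ for $u=U_i(x)$ by~\eqref{eq:values}. Then, omitting the subscript $i$, define the weights $w$ and the output $(x',t')$ by
\begin{gather}
t'[\sigma,\tau]=\clip\big(t[\sigma,\tau]+v(\tau)-v(\sigma);\,0,\,1\big),\qquad r(\sigma)=\sum_{\tau\ne\sigma}t[\sigma,\tau],\label{eq:F1}\\
w(\sigma)=E(r(\sigma))\ \text{ for }\sigma\ne\Root,\qquad w(\Root)=1-\sum_{\sigma\ne\Root}w(\sigma),\label{eq:F2}\\
x'[j0]=\clip\big(x[j0]+v(j0)-v(j1);\,W(j0),\,x'[p_j]-W(j1)\big),\qquad x'[j1]=x'[p_j]-x'[j0].\label{eq:F3}
\end{gather}
The last line is evaluated from the root down, starting from $x'[\Root]=1$. These formulas give a polynomial-size circuit with $\eps$ as an extra input. In a polymatrix game, each of its multiplications is by a rational constant or by $\eps$.

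\begin{lemma}\label{lem:map}
$F_\eps$ maps the cube to itself. If $(x,t)$ is a fixed point, then $x$ is an $\eps$-ranked equilibrium.
\end{lemma}

\begin{proof}
Fix a player. By~\eqref{eq:E}, $w(\Root)\ge1-d\eps\ge\eps\ge E(r(\Root))$. So $w$ is a full-support distribution, and $w(\tau)\ge E(r(\tau))$ for all $\tau$. We have $x'[\Root]=1=W(\Root)$. If $x'[p_j]\ge W(p_j)$, then
\begin{equation}\label{eq:slack}
x'[p_j]-W(j0)-W(j1)\ge w(p_j)>0,
\end{equation}
so the interval in~\eqref{eq:F3} is nonempty and $x'[ja]\ge W(ja)$ for both actions. By induction, $x'\ge W$ and $x'\in\cX$. This proves the first claim.

Now consider a fixed point, and suppose that $v(\sigma)<v(\tau)$. By~\eqref{eq:clip}, $t[\sigma,\tau]=1$ and $t[\tau,\sigma]=0$. Any third sequence $\rho$ has $v(\rho)>v(\sigma)$ or $v(\rho)<v(\tau)$. In the first case $t[\sigma,\rho]=1$, and in the second $t[\tau,\rho]=0$. Either way $t[\sigma,\rho]\ge t[\tau,\rho]$. Hence $r(\sigma)\ge r(\tau)+1$. Since $\sigma$ cannot be the root,
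\[
w(\sigma)=E(r(\sigma))\le E(r(\tau)+1)\le\eps\,E(r(\tau))\le\eps\,w(\tau),
\]
which is~\eqref{eq:ranked}. Finally, by~\eqref{eq:slack} we may define a behavioral strategy
\[
\beta(a|j)=\frac{x[ja]-W(ja)}{x[p_j]-W(j0)-W(j1)}.
\]
If $a$ has strictly smaller value than the other action at $j$, then \eqref{eq:clip} and~\eqref{eq:F3} give $x[ja]=W(ja)$, so $\beta(a|j)=0$. Thus $\beta$ is optimal. By construction $x$ solves~\eqref{eq:recursion}, so $x=\sum_\sigma w(\sigma)\beta^\sigma$.
\end{proof}

\subsection{Passing to the limit}

All three cases rest on one elementary fact. Let $P$ be a polynomial with integer coefficients of absolute value at most $H$, where $H\ge1$. Then
\begin{equation}\label{eq:sign}
P\text{ has constant sign (positive, negative, or zero) on }\big(0,\tfrac1{3H}\big].
\end{equation}
Indeed, if $P\neq0$, divide it by the largest power of $\eps$ that divides it. The constant term then has absolute value at least $1$, and the other terms contribute at most $H\eps/(1-\eps)\le1/2$.

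For general games we also use quantifier elimination~\cite[Theorem~14.16]{BPR}, in the following form. Consider an $\exists\forall$ formula over the reals with one free variable and $M$ quantified variables, whose polynomials have degree at most two and $L$-bit integer coefficients. It is equivalent to a quantifier-free formula whose polynomials have integer coefficients of at most $L\cdot2^{O(M^2)}$ bits.

\begin{lemma}[General games]\label{lem:fixp}
Given a game and a rational $\delta>0$, one can compute in polynomial time a polynomially bounded integer $q$ such that $\eps^*=2^{-2^q}\le\eps_0$ and, for every fixed point $(x,t)$ of $F_{\eps^*}$, the profile $x$ is within $\delta$ of a proper equilibrium.
\end{lemma}

\begin{proof}
Call $\eps\in(0,\eps_0]$ \emph{bad} if there are a fixed point $z$ of $F_\eps$ and a number $\gamma\in(0,\eps_0]$ such that no $F_{\eps'}$ with $0<\eps'<\gamma$ has a fixed point within $\delta$ of $z$. If $\eps$ is not bad, compactness puts each fixed point of $F_\eps$ within $\delta$ of a limit of fixed points with $\eps'\to0$. The strategy part of that limit is proper, by Lemma~\ref{lem:map} and Corollary~\ref{cor:limit}. So we only need $\eps^*$ not to be bad.

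The bad values are bounded away from $0$. Otherwise, take bad values tending to $0$ whose witnesses $z$ converge. A sufficiently late witness is within $\delta$ of all later ones, which contradicts its choice.

With one variable per gate, badness is an $\exists\forall$ formula of polynomial size and degree two. Eliminating quantifiers describes it by the signs of nonzero integer polynomials in $\eps$, with coefficients bounded by some $H=2^{2^{\mathrm{poly}}}$ that is known in advance. If bad values exist, their infimum is positive. It is a root of one of these polynomials, since the truth value of the formula is locally constant away from the roots. By~\eqref{eq:sign} the infimum exceeds $1/(3H)$. Choose $q$ so that $\eps^*\le\min\{\eps_0,1/(3H)\}$.
\end{proof}

\begin{lemma}[Polymatrix games]\label{lem:ppad}
Given a polymatrix game, one can compute in polynomial time a rational $\eps^*\in(0,\eps_0]$ such that any rational fixed point of $F_{\eps^*}$ can be turned into an exact proper equilibrium in polynomial time.
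\end{lemma}

\begin{proof}
Let $y\in\R^M$ list the inputs $(x,t)$ and the gate values of $F_\eps$. A \emph{pattern} selects one argument of every $\max$ and $\min$ gate. For a given pattern, impose these conditions: the inputs lie in the cube, every gate is evaluated correctly, the selected arguments attain the maxima and minima, and the outputs equal the inputs. This is a linear system $A(\eps)y\le c(\eps)$ with a bounded solution set. Every solution gives a fixed point of $F_\eps$.

After clearing denominators, the entries of the system are affine in $\eps$, with integer coefficients bounded by some $K$ of polynomial bit length that does not depend on the pattern. So every minor of $[A\mid c]$ is an integer polynomial with coefficients bounded by $H=(M+1)!\,(2K)^{M+1}$. Put $\eps^*=\min\{\eps_0,1/(3H)\}$.

A fixed point of $F_{\eps^*}$ yields a pattern whose system is feasible at $\eps^*$. Find a vertex of this system by linear programming, together with a set $B$ of $M$ linearly independent rows that are tight there. Let $y(\eps)=A_B(\eps)^{-1}c_B(\eps)$. For every other row $\ell$,
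\[
c_\ell-A_\ell\,y(\eps)=\det\begin{pmatrix}A_B&c_B\\A_\ell&c_\ell\end{pmatrix}\Big/\det A_B .
\]
By~\eqref{eq:sign}, both determinants have constant sign on $(0,\eps^*]$. So $y(\eps)$ is defined and feasible on that whole interval, and its strategy part $x(\eps)$ is an $\eps$-ranked equilibrium by Lemma~\ref{lem:map}.

By Cramer's rule, each coordinate of $x(\eps)$ is a ratio of two determinants. These are polynomials of degree at most $M$, and we compute them by interpolation. The ratio stays in $[0,1]$, so it converges as $\eps\to0$, and the limit can be read from the lowest-order coefficients. The limiting profile is proper by Corollary~\ref{cor:limit}.
\end{proof}

\begin{lemma}[Potential games]\label{lem:pls}
Finding a pure proper equilibrium of a potential game is in $\PLS$.
\end{lemma}

\begin{proof}
A \emph{state} $\omega$ gives each player $i$ a deterministic behavioral strategy $\beta_i$ and a bijection $\pi_i:\Sigma_i\to\{0,\dots,d_i-1\}$. For $0<\eps<1$ it defines the profile
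\[
x_i(\omega,\eps)=\frac1{Z_i}\sum_\sigma\eps^{\pi_i(\sigma)}\beta_i^\sigma,\qquad Z_i=1+\eps+\dots+\eps^{d_i-1}.
\]
Against a utility vector $u$, a player's choice $(\beta,\pi)$ earns at most $Z^{-1}\sum_\sigma\eps^{\pi(\sigma)}v(\sigma)$, with equality exactly when $\beta$ is optimal. If $v(\sigma)<v(\tau)$ but $\pi(\sigma)<\pi(\tau)$, swapping the two ranks strictly increases this bound. So the best choices are exactly those in which $\beta$ is optimal and $\pi$ lists the sequences in nonincreasing order of value. One can be found by backward induction and sorting, and every one of them gives an $\eps$-ranked response.

By multilinearity,
\[
P_\omega(\eps):=Z_1\cdots Z_n\,\Phi(x(\omega,\eps))=\sum_{\sigma_1,\dots,\sigma_n}\eps^{\pi_1(\sigma_1)+\dots+\pi_n(\sigma_n)}\,\Phi(\beta_1^{\sigma_1},\dots,\beta_n^{\sigma_n}).
\]
This is an integer polynomial. Its coefficients are bounded by $\prod_id_i$ times the largest absolute potential of a pure profile, hence by a known integer $K\ge1$ of polynomial bit length. Put $\eps^*=1/(6K)$.

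Run local search on states with the integer objective $(6K)^{\sum_id_i}P_\omega(\eps^*)$, which takes one evaluation of $\Phi$ to compute. The successor of a state lets the first player who can strictly improve at $\eps^*$ switch to a best choice. Such a switch increases the objective. If nobody can improve, the state is its own successor.

At a local optimum $\omega$, we have $P_\omega(\eps^*)\ge P_{\omega'}(\eps^*)$ for every state $\omega'$ that differs from $\omega$ in only one player's choice. By~\eqref{eq:sign} applied to $P_\omega-P_{\omega'}$, these inequalities hold on all of $(0,\eps^*]$. So for every such $\eps$ each player is making a best choice, and $x(\omega,\eps)$ is an $\eps$-ranked equilibrium. Its limit is the pure profile in which player $i$ plays $\beta_i^\sigma$ for $\sigma=\pi_i^{-1}(0)$. This profile is proper by Corollary~\ref{cor:limit}.
\end{proof}

The main theorem follows.

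\begin{theorem}[Zhang et al.~\cite{Zhang}]\label{th:main}
For extensive-form games with any number of players:
\begin{enumerate}
\item finding a strategy profile within a given distance $\delta$ of an exact normal-form proper equilibrium is in $\FIXPa$;
\item finding an exact normal-form proper equilibrium is in $\PPAD$ for polymatrix games;
\item finding one is in $\PLS$ for potential games; and
\item finding one is in $\CLS$ for polymatrix potential games.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Lemma~\ref{lem:fixp} with $\delta/4$, and build $\eps^*$ inside the circuit by squaring $1/2$ a total of $q$ times. Any point within $\delta/4$ of a fixed point of $F_{\eps^*}$ has its strategy part $\tilde x$ within $\delta/2$ of a proper equilibrium. Linear programming finds a profile in $\prod_i\cX_i$ within $\delta/2$ of $\tilde x$, and that profile is within $\delta$ of the equilibrium.

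Part (2) follows from Lemma~\ref{lem:ppad}, since $F_{\eps^*}$ then multiplies only by rational constants. Part (3) is Lemma~\ref{lem:pls}. Part (4) follows from (2), (3), and the theorem of Fearnley et al.~\cite{FGHS} that $\CLS=\PPAD\cap\PLS$.
\end{proof}

\section{Conclusions and future research}

The Kohlberg--Mertens perturbation becomes tractable in game trees once it is applied to one conditional best response per sequence. The lifting argument used the tree only through~\eqref{eq:identity}, which writes each pure strategy in terms of listed strategies that are no worse. For general polytope games, finding a proper equilibrium is $\mathsf{NP}$-hard~\cite{Zhang}. It would be interesting to know which intermediate classes, such as flow polytopes of acyclic graphs, admit an efficiently computable list with the same property.

\end{document}
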